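\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\pw}{\mathsf{pw}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cut}{\textsf{Round-Trip-Cut}}

\title{Directed Low Diameter Decomposition for Bounded-Pathwidth Digraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed low diameter decomposition (LDD) deletes a random set of edges so that light edges are rarely deleted and all remaining strongly connected components have small diameter. An and Filtser [APPROX/RANDOM'26] proved that digraphs of pathwidth $\pw$ have an $(O(\pw),\Delta)$-LDD for every $\Delta>0$.

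We give a short, self-contained proof of their theorem. It rests on one lemma, valid in every strongly connected digraph: given two vertices $s$ and $t$, a constant loss suffices to make every component that \emph{separates $s$ and $t$} have small diameter. The lemma is proved by induction on the round-trip distance between $s$ and $t$.
\end{abstract}

\section{Introduction}
Low diameter decompositions split a graph at random into pieces of small diameter while keeping most short edges intact. They have been a standard tool for undirected graphs since the work of Bartal~\cite{Bar96} and others. The directed version is more recent, and is best known for its role in the near-linear time algorithm for shortest paths with negative weights~\cite{BNW22}.

\begin{definition}[Directed LDD~\cite{BGW20,BNW22}]
Let $G=(V,E,w)$ be a digraph with nonnegative edge weights, and let $\Delta>0$. A random \emph{cutset} $S\subseteq E$ is a \emph{$(\beta,\Delta)$-LDD} of $G$, with \emph{loss} $\beta$, if
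\begin{enumerate}
\item $d_G(u,v)\le\Delta$ whenever $u$ and $v$ are in the same strongly connected component of $G\setminus S$, and
\item $\Pr[e\in S]\le \beta\cdot w(e)/\Delta$ for each $e\in E$.
\end{enumerate}
\end{definition}

For general $n$-vertex digraphs, loss $O(\log n\log\log n)$ is achievable~\cite{BFHL25,Li25}. The first bounds for structured digraphs came from quasipartitions, a stronger type of decomposition, and gave loss $O(\tw\log n)$ for treewidth $\tw$~\cite{MSS18} and $2^{O(\pw^2)}$ for pathwidth $\pw$~\cite{SSS19}. An and Filtser~\cite{AF26} brought the latter bound down to $O(\pw)$. This is the main theorem of their paper, and we prove it again here, with an explicit constant.

\begin{restatable}{theorem}{mainthm}\label{thm:ldd}
For every $\Delta>0$, every edge-weighted digraph $G$ of pathwidth at most $k$ has a $(456k,\Delta)$-LDD.
\end{restatable}

To our knowledge, the proof in~\cite{AF26} is the only earlier one. It passes to an auxiliary graph, keeps track of the fullest bags and of a vertex sequence through them, and runs a three-stage recursion called \emph{scissors carving}. We keep the cuts made in its last two stages. The first stage, the auxiliary graph and the tracking of bags all turn out to be unnecessary. The complete proof consists of Observation~\ref{obs:ball} and Section~\ref{sec:ldd}, and relies on no outside result.

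\section{Preliminaries}
\paragraph{Graph notations.}
Graphs are finite and weights are nonnegative. We write $d_G$, or simply $d$, for directed distance in $G$, and SCC for strongly connected component. The \emph{weak diameter} of a subgraph $C$ in $G$ is $\max_{u,v\in V(C)}d_G(u,v)$. For $A\subseteq V$, the edges leaving $A$, entering $A$, and having both ends in $A$ form the sets $\delta^+(A)$, $\delta^-(A)$, and $E[A]$.

Let $\bar G$ be $G$ with directions ignored. A subgraph $C$ \emph{separates} $s$ and $t$ if every $s$-$t$ path in $\bar G$ contains a vertex of $C$, where the endpoints count. This is symmetric in $s$ and $t$. In particular, such a $C$ meets every directed path from $s$ to $t$ and every directed path from $t$ to $s$.

\paragraph{Pathwidth.}
A \emph{path decomposition} of $G$ is a sequence of nonempty \emph{bags} $X_1,\dots,X_m\subseteq V$ such that the ends of each edge share a bag and, for each vertex $v$, the set $\{i: v\in X_i\}$ is a nonempty interval. The pathwidth $\pw(G)$ is the least $k$ for which there is a path decomposition with all bags of size at most $k+1$. Adjacent vertices have intersecting intervals, so the bags met by a path in $\bar G$ are consecutive. Hence \emph{a path in $\bar G$ from $X_1$ to $X_m$ meets every bag}.

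\paragraph{Balls.}
The \emph{out-ball} and \emph{in-ball} of radius $R$ around $c$ are $B^+(c,R)=\{v: d(c,v)\le R\}$ and $B^-(c,R)=\{v: d(v,c)\le R\}$. Their \emph{boundaries} are $\delta^+(B^+(c,R))$ and $\delta^-(B^-(c,R))$, respectively. The following facts are standard.

\begin{observation}\label{obs:ball}
Let $B$ be an out-ball or an in-ball of radius $R$ around a fixed vertex $c$, and let $F$ be its boundary.
\begin{enumerate}
\item[(a)] A strongly connected subgraph of $G\setminus F$ that meets $B$ has all of its vertices in $B$.
\item[(b)] If $R$ is uniform in an interval of length $L>0$, then $\Pr[e\in F]\le w(e)/L$ for each edge $e$.
\end{enumerate}
\end{observation}
\begin{proof}
After reversing all edges if necessary, $B$ is an out-ball. No edge of $G\setminus F$ leaves $B$, which gives~(a). If $e=(u,v)\in F$, then $d(c,u)\le R<d(c,v)\le d(c,u)+w(e)$, which gives~(b).
\end{proof}

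\section{Technical Overview}
\paragraph{Removing a path.}
A subgraph that avoids a path from the first bag to the last has smaller pathwidth. Abraham et al.~\cite{AGGNT19} used this to decompose undirected graphs. An and Filtser~\cite{AF26} carried the plan over to digraphs: at constant loss, make every SCC either small in diameter or smaller in width, and then repeat. We follow the same plan.

\paragraph{Scissors carving.}
To execute one round, An and Filtser follow a shortest path through the fullest bags. Their first stage repeatedly cuts two balls to shorten the forward distance between the ends of the relevant part of this path. Their second stage cuts two balls of the opposite orientation to shorten the backward distance, using the fact that the return path crosses the same bags. Each such step incurs an additive error equal to the forward distance, which is why the first stage has to come first. Their third stage cuts an in-ball and an out-ball with a common center. The loss is constant because the radii within a stage decrease geometrically.

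\subsection{Our solution: shrinking the round trip}
We make two changes. The first is to forget the bags during a round. We fix two terminals $s,t$ and ask only that the SCCs \emph{separating} them have small diameter. Separation behaves well under recursion: if a subgraph separates $s$ and $t$ but avoids a path from $s$ to $x$, then it separates $x$ and $t$.

The second is to measure progress by the \emph{round-trip distance} $d(s,t)+d(t,s)$, a quantity familiar from routing~\cite{CW04}. Two balls of radius about $d(t,s)/2$ cover a shortest path from $t$ to $s$. Inside either ball, we can move one terminal along a shortest path from $s$ to $t$ so that the backward distance drops to the radius and the forward distance does not grow. Since the terminals are interchangeable, we may always apply this step to the longer direction, and so the round trip shrinks by a constant factor. One kind of step therefore does the work of the first two stages.

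\section{Directed LDDs for Digraphs of Bounded Pathwidth}\label{sec:ldd}
\mainthm*

We derive the theorem from the next lemma, which makes no assumption on pathwidth.

\begin{lemma}\label{lem:separate}
Let $G$ be strongly connected, let $s,t\in V$, and let $\Delta>0$. There is a random cutset $S$ such that
\begin{enumerate}
\item every strongly connected subgraph of $G\setminus S$ that separates $s$ and $t$ has weak diameter at most $\Delta$ in $G$, and
\item $\Pr[e\in S]\le 456\cdot w(e)/\Delta$ for each edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ldd}, assuming Lemma~\ref{lem:separate}]
We use induction on $k$. For $k=0$, each SCC is a single vertex and $S=\emptyset$ works. Let $k\ge1$. By treating the SCCs of $G$ separately, we may assume that $G$ is strongly connected. Take a path decomposition $X_1,\dots,X_m$ with bags of size at most $k+1$, pick $s\in X_1$ and $t\in X_m$, and sample a cutset $S_0$ from Lemma~\ref{lem:separate}.

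Let $C$ be an SCC of $G\setminus S_0$. If $C$ separates $s$ and $t$, its weak diameter is already at most $\Delta$. Otherwise $C$ avoids an $s$-$t$ path in $\bar G$. That path meets every bag, so $|X_i\cap V(C)|\le k$ for all $i$, and $\pw(C)\le k-1$. In this case, sample a $(456(k-1),\Delta)$-LDD $S_C$ of the digraph $C$ by induction.

Let $S$ be the union of $S_0$ and all the sets $S_C$. Since $d_G\le d_C$, every SCC of $G\setminus S$ has weak diameter at most $\Delta$ in $G$. Given $S_0$, an edge $e$ lies in at most one $C$, so $\Pr[e\in S]\le(456+456(k-1))\cdot w(e)/\Delta$.
\end{proof}

\subsection{Reducing the round-trip distance}
Fix a strongly connected $G$ and $\Delta>0$, and set $T_j=(8/7)^j\cdot\Delta/4$ for integers $j\ge0$. Algorithm~\ref{alg:cut} takes two vertices, possibly equal, and a level $j$. We call its input \emph{valid} if $d(s,t)+d(t,s)\le T_j$. All its recursive calls work in the same graph $G$.

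\begin{algorithm}[H]
\caption{$\cut(s,t,j)$}\label{alg:cut}
\begin{algorithmic}[1]
\If{$j=0$}
  \State Draw $R$ uniformly from $[\Delta/4,\Delta/2]$
  \State \Return $\delta^+(B^+(s,R))\cup\delta^-(B^-(s,R))$
\EndIf
\State Exchange $s$ and $t$ if necessary, so that $a:=d(s,t)\le b:=d(t,s)$
\State Draw $R$ uniformly from $[b/2,\ b/2+T_j/8]$, and let $A\gets B^+(t,R)$ and $B\gets B^-(s,R)$
\State $P\gets$ a shortest path from $s$ to $t$
\State $x\gets$ the first vertex of $P$ in $A$, and $y\gets$ the last vertex of $P$ in $B$
\State $S_A\gets\cut(x,t,j-1)$ and $S_B\gets\cut(s,y,j-1)$
\State \Return $\delta^+(A)\cup\delta^-(B)\cup(S_A\cap E[A])\cup(S_B\setminus E[A])$
\end{algorithmic}
\end{algorithm}

The vertices $x$ and $y$ exist because $t\in A$ and $s\in B$. If the input is valid, then so are the inputs of both recursive calls. Indeed, $d(x,t)$ and $d(s,y)$ are at most $a$ because $x,y\in P$, while $d(t,x)$ and $d(y,s)$ are at most $R$ because $x\in A$ and $y\in B$. As $a+b\le T_j$ and $a\le T_j/2$, both new round-trip distances are at most
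\[
a+R\ \le\ \frac a2+\frac{a+b}2+\frac{T_j}8\ \le\ \frac{T_j}4+\frac{T_j}2+\frac{T_j}8\ =\ T_{j-1}.
\]

\subsection{Analysis}
Every pair $s,t$ is valid for a large enough $j$, so the two claims below prove Lemma~\ref{lem:separate}. In both, $S=\cut(s,t,j)$ for a valid input.

\begin{claim}\label{claim:diam}
If a strongly connected subgraph $C$ of $G\setminus S$ separates $s$ and $t$, then its weak diameter is at most $\Delta$.
\end{claim}
\begin{proof}
We use induction on $j$. For $j=0$, both $d(s,t)$ and $d(t,s)$ are at most $\Delta/4\le R$. Thus $B^+(s,R)$ contains a shortest path from $s$ to $t$, and $B^-(s,R)$ contains a shortest path from $t$ to $s$. Since $C$ meets both paths, Observation~\ref{obs:ball}(a) places it inside both balls. Hence $d(u,v)\le d(u,s)+d(s,v)\le2R\le\Delta$ for all $u,v\in V(C)$.

Let $j\ge1$, and name $s,t$ as they are after line~4. Some vertex $z$ of $C$ lies on a shortest path from $t$ to $s$. Then $d(t,z)+d(z,s)=b\le2R$, so $z\in A\cup B$. By Observation~\ref{obs:ball}(a), one of the following cases holds.
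\begin{itemize}
\item $V(C)\subseteq A$. All edges of $C$ are in $E[A]$, so $C$ is a subgraph of $G\setminus S_A$. The vertices of $P$ before $x$ are outside $A$, and hence outside $C$. An $x$-$t$ path in $\bar G$ avoiding $C$ would therefore extend along $P$ to an $s$-$t$ walk avoiding $C$. So $C$ separates $x$ and $t$.
\item $V(C)\subseteq B\setminus A$. No edge of $C$ is in $E[A]$, so $C$ is a subgraph of $G\setminus S_B$. The vertices of $P$ after $y$ are outside $B$, and hence outside $C$. In the same way, $C$ separates $s$ and $y$.
\end{itemize}
The induction hypothesis for the corresponding recursive call now bounds the weak diameter of $C$.
\end{proof}

\begin{claim}\label{claim:prob}
For each edge $e$, we have $\Pr[e\in S]\le\beta_j\cdot w(e)/\Delta$, where $\beta_j=8+64\sum_{i=1}^j(7/8)^i<456$.
\end{claim}
\begin{proof}
For $j=0$, Observation~\ref{obs:ball}(b) bounds the contribution of each of the two boundaries by $4w(e)/\Delta$. For $j\ge1$, it gives
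\[
\Pr[e\in\delta^+(A)\cup\delta^-(B)]\le 2\cdot\frac{w(e)}{T_j/8}=64\left(\frac78\right)^j\frac{w(e)}\Delta .
\]
Once $R$ is fixed, only one of the two recursive calls can put $e$ into $S$: the first if $e\in E[A]$, and the second otherwise. By induction, it does so with probability at most $\beta_{j-1}\cdot w(e)/\Delta$. Adding the two bounds proves the claim.
\end{proof}

This completes the proofs of Lemma~\ref{lem:separate} and Theorem~\ref{thm:ldd}.

\begin{thebibliography}{AGG$^+$19}

\bibitem[AF26]{AF26}
Shinwoo An and Arnold Filtser.
\newblock Directed low diameter decomposition for structured digraphs.
\newblock In \emph{APPROX/RANDOM}, LIPIcs, Article 16, 2026. arXiv:2606.31560.

\bibitem[AGG$^+$19]{AGGNT19}
Ittai Abraham, Cyril Gavoille, Anupam Gupta, Ofer Neiman, and Kunal Talwar.
\newblock Cops, robbers, and threatening skeletons: Padded decomposition for minor-free graphs.
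\newblock \emph{SIAM Journal on Computing}, 48(3), 2019.

\bibitem[Bar96]{Bar96}
Yair Bartal.
\newblock Probabilistic approximation of metric spaces and its algorithmic applications.
\newblock In \emph{FOCS}, 1996.

\bibitem[BFHL25]{BFHL25}
Karl Bringmann, Nick Fischer, Bernhard Haeupler, and Rustam Latypov.
\newblock Near-optimal directed low-diameter decompositions.
\newblock In \emph{ICALP}, 2025. arXiv:2502.05687.

\bibitem[BGW20]{BGW20}
Aaron Bernstein, Maximilian Probst Gutenberg, and Christian Wulff-Nilsen.
\newblock Near-optimal decremental SSSP in dense weighted digraphs.
\newblock In \emph{FOCS}, 2020.

\bibitem[BNW22]{BNW22}
Aaron Bernstein, Danupon Nanongkai, and Christian Wulff-Nilsen.
\newblock Negative-weight single-source shortest paths in near-linear time.
\newblock In \emph{FOCS}, 2022.

\bibitem[CW04]{CW04}
Lenore J. Cowen and Christopher G. Wagner.
\newblock Compact roundtrip routing in directed networks.
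\newblock \emph{Journal of Algorithms}, 50(1), 2004.

\bibitem[Li25]{Li25}
Jason Li.
\newblock Simpler and faster directed low-diameter decompositions.
\newblock arXiv:2505.10244, 2025.

\bibitem[MSS18]{MSS18}
Facundo M\'emoli, Anastasios Sidiropoulos, and Vijay Sridhar.
\newblock Quasimetric embeddings and their applications.
\newblock \emph{Algorithmica}, 80, 2018.

\bibitem[SSS19]{SSS19}
Ario Salmasi, Anastasios Sidiropoulos, and Vijay Sridhar.
\newblock On constant multi-commodity flow-cut gaps for directed minor-free graphs.
\newblock In \emph{SODA}, 2019. arXiv:1711.01370.

\end{thebibliography}

\end{document}
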